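\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\begin{frontmatter}

\title{A Short Construction of Steady Vortex Patches\\ for the Vortex-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wang proved that the vortex-wave system with one point vortex in a bounded planar domain has steady vortex patch solutions of every admissible strength $\mu$, and that these concentrate at a minimum point of the Kirchhoff-Routh function as $\mu\to+\infty$. We give a short proof of both theorems. The patch is obtained as a superlevel set of a limit of stream functions, without approximation by Euler flows, relaxation of the class of patches, or weak compactness. Concentration follows by evaluating the stream function at one point outside the patch. This also shows that the whole patch lies within distance $O(\mu^{-1/2})$ of the point vortex, which answers a question left open in their paper.
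\end{abstract}
\end{frontmatter}

\section{Introduction}

A planar ideal fluid that carries point vortices on top of a bounded vorticity $\omega$ is modelled by the vortex-wave system of Marchioro and Pulvirenti \cite{MP}. For one point vortex of unit strength, located at $x(t)\in\mathbb R^2$, the system reads
\begin{equation}\label{plane}
\begin{cases}
\partial_t\omega+J\nabla\big(\Gamma*\omega+\Gamma(\cdot-x)\big)\cdot\nabla\omega=0,\\
\dot x=J\nabla\Gamma*\omega(x),
\end{cases}
\end{equation}
with $\Gamma(y)=-\frac1{2\pi}\ln|y|$ and $J(a,b)=(b,-a)$. Thus $\omega$ is carried by the total velocity, while the point vortex feels everything except its own singular field. See \cite{LM,MP} for the Cauchy problem and \cite{Bj} for a derivation from the Euler equation.

Steady solutions in a bounded domain $D$ were constructed by Cao and Wang \cite{CW}. Their main theorem provides, for every $\mu>1/|D|$, a steady solution whose background vorticity is a patch of height $\mu$ and mass one. Their second theorem says that, as $\mu\to+\infty$, the point vortex and most of the mass approach a minimum point of the Kirchhoff-Routh function. The proof replaces the point vortex by a second small patch, obtains steady Euler flows from a theorem of Burton \cite{B2}, and passes to the limit with the estimates of Turkington \cite{T}. Our purpose is to prove both theorems in a simpler way.

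We maximize the kinetic energy with the infinite self-energy of the point vortex removed. This idea is not ours. It is suggested without proof in \cite[Remark 5.2]{CW}, and is carried out in \cite{CW2} for point vortices that stay away from the patches, which is not the case here. The most streamlined argument of this type that we know is given for the Euler equation by Cao, Wang and Wang \cite[Proposition 2.1]{CWW}. Both \cite{CW2} and \cite{CWW} follow the scheme of \cite{T}: enlarge the class of patches to a convex set, find a maximizer there by weak star compactness, and use the first variation to show that it is a patch. That scheme could be adapted to the present problem, but its three steps can be replaced by one. We take a maximizing sequence of patches, let their stream functions converge by the Arzel\`a-Ascoli theorem, and \emph{define} the new patch as a superlevel set of the limit. A single inequality, \eqref{key} below, shows both that this patch is a maximizer and that it generates the limiting stream function.

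The asymptotic analysis is also simpler. The usual way to bound the diameter of a patch \cite{T,CW2} is to estimate the energy of the vortex core, deduce a lower bound for the level that defines the patch, and then estimate the mass in the tails. We bound that level by the value of the stream function at one point near the point vortex, and the diameter estimate follows at once. Riesz's rearrangement inequality, which is used repeatedly in \cite{CW}, is not needed either. The conclusion is stronger than that of \cite{CW}: the entire support shrinks to a point, a statement left unproved in \cite[Remark 5.7]{CW}.

Several ingredients come from earlier work. The gain in a convex energy when the vorticity is rearranged along its own stream function underlies Burton's theory \cite{B1} and the iteration of Eydeland and Turkington \cite{ET}. The treatment of the threshold level set is the standard one \cite{T,CW}, and the use of the chain rule to verify the weak equation appears for the Euler equation in \cite{CWW}. Testing the energy with a disc goes back to \cite{T}, and comparison with a translate is a familiar device. No result of these papers is used in our proofs.

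Section 2 contains the setting and the two theorems. The maximization problem is solved in Section 3, the existence theorem is deduced in Section 4, and the limit $\mu\to+\infty$ is treated in Section 5.

\section{Main Results}

\subsection{Notations}

Throughout, $D$ is a smooth, bounded, simply connected planar domain. We write $|A|$ for the area of a set $A$, $I_A$ for its indicator function, and $B_r(x)$ for an open disc. Functions on $D$ are extended by zero. The Dirichlet Green's function of $-\Delta$ and the Kirchhoff-Routh function are
\[
G(x,y)=\Gamma(x-y)-h(x,y),\qquad H(x)=\tfrac12h(x,x),
\]
with $G(x,x)=+\infty$. For $f\in L^\infty(D)$ we put
\[
G*f(x)=\int_DG(x,y)f(y)\,dy,\qquad E(f)=\frac12\int_Df\,G*f\,dy.
\]
We use three textbook facts.

\smallskip
\noindent\textbf{(F1)} $G$ is symmetric and positive, $h$ is smooth in $D\times D$, and
\begin{equation}\label{hbound}
-\frac1{2\pi}\ln\diam(D)\le h(x,y)\le-\frac1{2\pi}\ln\dist(x,\partial D).
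\end{equation}
Moreover $H(x)\to+\infty$ as $x\to\partial D$.

The last two assertions follow from the maximum principle, since $h(x,\cdot)$ is harmonic with boundary values $\Gamma(x-\cdot)$. For the second, let $d=\dist(x,\partial D)$ be small and let $x'$ be the mirror image of $x$ across $\partial D$. Then $|x-y|\le3|x'-y|$ for $y\in\partial D$, so $h(x,x)\ge-\frac1{2\pi}\ln(6d)$.

\smallskip
\noindent\textbf{(F2)} If $f\in L^\infty(D)$, then $G*f\in W^{2,p}(D)\cap W^{1,p}_0(D)$ for $1<p<\infty$, $-\Delta G*f=f$, and $\|G*f\|_{C^1(\overline D)}\le C(D)\|f\|_\infty$; see \cite[Theorem 9.15 and Lemma 9.17]{GT} and the Sobolev embedding. In particular $E(f)=\frac12\int_D|\nabla G*f|^2dy$.

\smallskip
\noindent\textbf{(F3)} If $U$ is open, $f\in W^{1,1}_{loc}(U)$ and $c\in\mathbb R$, then $(f-c)^+\in W^{1,1}_{loc}(U)$, $\nabla(f-c)^+=I_{\{f>c\}}\nabla f$, and $\nabla f=0$ a.e.\ on $\{f=c\}$; see \cite[Lemmas 7.6 and 7.7]{GT}.

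\subsection{The vortex-wave system in bounded domains}

In $D$ the kernel $\Gamma$ in \eqref{plane} is replaced by $G$, and the boundary adds $-J\nabla H(x)$ to the velocity of the point vortex. The stationary system is therefore
\begin{equation}\label{sys}
\begin{cases}
J\nabla\big(G*\omega+G(x,\cdot)\big)\cdot\nabla\omega=0,\\
\nabla G*\omega(x)=\nabla H(x).
\end{cases}
\end{equation}
We use the same notion of solution as \cite{CW}.

\begin{definition}
A pair $(\omega,x)\in L^\infty(D)\times D$ is a weak solution of \eqref{sys} if the second equation of \eqref{sys} holds and
\begin{equation}\label{weak}
\int_D\omega\,J\nabla\big(G*\omega+G(x,\cdot)\big)\cdot\nabla\phi\,dy=0\qquad\text{for all }\phi\in C_c^\infty(D).
\end{equation}
\end{definition}

\subsection{Main results}

For $\mu>1/|D|$, consider the class of patches
\[
\mathcal N^\mu=\{\mu I_A \mid A\subset D\text{ measurable},\ \mu|A|=1\}
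\]
and the functional
\[
F(\omega,x)=E(\omega)+G*\omega(x)-H(x),\qquad(\omega,x)\in\mathcal N^\mu\times D.
\]
The first theorem contains the main theorem of Cao and Wang \cite[Theorem 2.2]{CW}.

\begin{theorem}\label{exist}
For every $\mu>1/|D|$, the functional $F$ attains its maximum on $\mathcal N^\mu\times D$. Each maximizer $(\omega^\mu,x^\mu)$ is a weak solution of \eqref{sys}, and there is $b^\mu>0$ such that
\begin{equation}\label{form}
\omega^\mu=\mu I_{\{G*\omega^\mu+G(x^\mu,\cdot)>b^\mu\}}\quad\text{a.e.\ in }D.
\end{equation}
\end{theorem}

We always represent $\omega^\mu$ by the right side of \eqref{form}. The second theorem strengthens \cite[Theorem 2.4]{CW}.

\begin{theorem}\label{conc}
There are constants $C$ and $\mu_0$, depending only on $D$, such that for $\mu\ge\mu_0$ each maximizer satisfies
\begin{equation}\label{rates}
\supp(\omega^\mu)\subset B_{C\mu^{-1/2}}(x^\mu),\qquad H(x^\mu)\le\min_DH+C\mu^{-1/2}.
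\end{equation}
Consequently, every sequence $\mu\to+\infty$ has a subsequence along which $x^\mu$ tends to a minimum point $x^*$ of $H$, and
\[
\int_{B_{r^\mu}(x^*)}\omega^\mu\,dy=1\qquad\text{for some }r^\mu\to0.
\]
\end{theorem}

\begin{remark}
The solutions built in \cite{CW} maximize $F$ on $\mathcal N^\mu\times D$, by \cite[Lemma 5.1]{CW}, so Theorem \ref{conc} applies to them as well. The construction in \cite{CW} also exhibits them as limits of steady Euler flows. That property is not part of either theorem there, and we do not reprove it.
\end{remark}

\section{Variational Problem}

Fix $\mu>1/|D|$. Since $E$ is quadratic and $G$ is symmetric, all $v,w\in\mathcal N^\mu$ and $x\in D$ satisfy
\begin{equation}\label{quad}
F(v,x)=F(w,x)+\int_D\big(G*w+G(x,\cdot)\big)(v-w)\,dy+E(v-w).
\end{equation}

\begin{proposition}\label{max}
$F$ has a maximizer on $\mathcal N^\mu\times D$. For each maximizer $(\omega,x)$ there are a number $b>0$ and a set $A$ such that $\omega=\mu I_A$ a.e.\ and
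\[
\{G*\omega+G(x,\cdot)>b\}\subset A\subset\{G*\omega+G(x,\cdot)\ge b\}.
\]
\end{proposition}

\begin{proof}
By (F1) and (F2), $M=\sup F$ is finite. Let $F(\omega_n,x_n)\to M$ and put $u_n=G*\omega_n$. The functions $u_n$ are bounded in $C^1(\overline D)$, and hence $H(x_n)$ is bounded. After passing to a subsequence, $u_n\to u\ge0$ uniformly and $x_n\to x\in D$. Since $(u_n-H)(x_n)-(u_n-H)(x)\to0$, we also have $F(\omega_n,x)\to M$.

Put $\psi=u+G(x,\cdot)$, and let $b$ be the least number with $\mu|\{\psi>b\}|\le1$. It exists and is positive, because $0<\psi<+\infty$ a.e.\ and $\mu|D|>1$. By minimality $\mu|\{\psi\ge b\}|\ge1$, so we can choose a measurable set $A$ with
\[
\{\psi>b\}\subset A\subset\{\psi\ge b\},\qquad\mu|A|=1.
\]
Define $\omega=\mu I_A\in\mathcal N^\mu$. Then $(\psi-b)(\omega-\omega_n)\ge0$ a.e., since both factors are nonnegative on $A$ and nonpositive off $A$. As $\omega$ and $\omega_n$ have the same mass, it follows that $\int_D\psi(\omega-\omega_n)\,dy\ge0$. Now \eqref{quad} with $v=\omega$ and $w=\omega_n$ gives
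\begin{equation}\label{key}
M\ge F(\omega,x)\ge F(\omega_n,x)-2\|u_n-u\|_\infty+\frac12\int_D|\nabla(G*\omega-u_n)|^2dy.
\end{equation}
Letting $n\to\infty$, we find that $F(\omega,x)=M$ and that $u_n\to G*\omega$ in $W^{1,2}_0(D)$. Thus $u=G*\omega$, and $(\omega,x)$ is a maximizer of the required form.

If a maximizer $(\omega_0,x_0)$ is given, apply this argument to the constant sequence $(\omega_0,x_0)$. It yields $x=x_0$ and $G*\omega=G*\omega_0$, so $\omega=\omega_0$ a.e.
\end{proof}

\section{Proof of Theorem \ref{exist}}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $(\omega,x)$, $A$ and $b$ be as in Proposition \ref{max}, and put $\psi=G*\omega+G(x,\cdot)$.

In $D\setminus\{x\}$ we have $\psi\in W^{2,2}_{loc}$ and $-\Delta\psi=\omega$. Applying (F3) to $\psi$ and then to its first derivatives shows that $\omega=-\Delta\psi=0$ a.e.\ on $\{\psi=b\}$. So $A$ differs from $\{\psi>b\}$ by a null set, which is \eqref{form}.

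The logarithmic singularity at $x$ has an integrable gradient, so $\psi\in W^{1,1}_{loc}(D)$. By \eqref{form} and (F3), $\omega\nabla\psi=\mu\nabla(\psi-b)^+$. Hence, for $\phi\in C_c^\infty(D)$,
\[
\int_D\omega\,J\nabla\psi\cdot\nabla\phi\,dy
=\mu\int_D(\psi-b)^+(\partial_1\partial_2\phi-\partial_2\partial_1\phi)\,dy=0,
\]
which is \eqref{weak}.

Finally, $x$ maximizes the $C^1$ function $G*\omega-H$ on the open set $D$, so $\nabla G*\omega(x)=\nabla H(x)$.
\end{proof}

\section{Proof of Theorem \ref{conc}}

Let $(\omega,x)$ be a maximizer, with $\omega=\mu I_A$, $A=\{\psi>b\}$ and $\psi=G*\omega+G(x,\cdot)$. Define $s$ and $L$ by
\[
\mu\pi s^2=1,\qquad L=\frac1{2\pi}\ln\frac1s,
\]
and fix a minimum point $p$ of $H$. In this section $\mu$ is large. How large, and the values of the constants $C$, $R$ and $\delta$, depend only on $D$.

Splitting the integral at $|y-z|=s$, we have for every $y$
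\[
\int_D\frac{s}{|y-z|}\,\omega(z)\,dz\le\mu\int_{B_s(y)}\frac{s}{|y-z|}\,dz+1=3.
\]
Apply $\ln t\le t-1$ with $t=s/|y-z|$, and use $h\ge-C$. This gives
\begin{equation}\label{upper}
G*\omega\le L+C\quad\text{in }D.
\end{equation}
The same inequality with $t=|y'-z|/|y-z|$ gives
\begin{equation}\label{osc}
\Gamma*\omega(y)-\Gamma*\omega(y')\le\frac3\pi\quad\text{if }|y-y'|\le2s.
\end{equation}

\begin{lemma}\label{centre}
$G*\omega(x)\ge L-C$, and $\dist(x,\partial D)\ge2\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
On $B_s(p)\times B_s(p)$ we have $G\ge L-C$. Therefore
\[
F(\omega,x)\ge F(\mu I_{B_s(p)},p)\ge\tfrac32L-C.
\]
By \eqref{upper}, $E(\omega)\le\frac12L+C$, so $G*\omega(x)-H(x)\ge L-C$. The first assertion follows because $H$ is bounded below. Using \eqref{upper} again we get $H(x)\le C$, and the second assertion follows from (F1).
\end{proof}

\begin{lemma}\label{support}
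$\supp(\omega)\subset B_{Rs}(x)$ for some $R>0$.
\end{lemma}

\begin{proof}
Assume $2s<\delta$. Since $|A|=\pi s^2$, there is a point $z\in B_{2s}(x)\setminus A$. Its distance to $\partial D$ is at least $\delta$, so $h(z,\cdot)\le C$ by \eqref{hbound}. Hence $G(x,z)\ge L-C$. Moreover, by \eqref{osc}, the lower bound in \eqref{hbound} and Lemma \ref{centre},
\[
G*\omega(z)\ge\Gamma*\omega(z)-C\ge\Gamma*\omega(x)-C\ge G*\omega(x)-C\ge L-C.
\]
As $z\notin A$, we conclude that $b\ge\psi(z)\ge2L-C$. For $y\in A\setminus\{x\}$, \eqref{upper} now gives
\[
2L-C\le b<\psi(y)\le L+\frac1{2\pi}\ln\frac1{|x-y|}+C,
\]
that is, $|x-y|\le Cs$.
\end{proof}

\begin{lemma}\label{location}
$H(x)\le H(p)+Cs$.
\end{lemma}

\begin{proof}
Let $\tilde\omega=\omega(\cdot+x-p)$. By Lemma \ref{support} it is supported in $B_{Rs}(p)\subset D$, so $\tilde\omega\in\mathcal N^\mu$. The terms of $F$ that involve $\Gamma$ are invariant under translation, so they agree for $(\omega,x)$ and $(\tilde\omega,p)$. The remaining terms of $-F(\omega,x)$ are
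\[
\frac12\int_D\!\int_Dh(y,z)\omega(y)\omega(z)\,dy\,dz+\int_Dh(x,y)\omega(y)\,dy+H(x)=4H(x)+O(s).
\]
Here we used that $h$ is smooth and that $B_{Rs}(x)$ stays in a fixed compact subset of $D$. The same computation applies to $(\tilde\omega,p)$, and so
\[
0\le F(\omega,x)-F(\tilde\omega,p)=4H(p)-4H(x)+O(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Since $s=(\pi\mu)^{-1/2}$, Lemmas \ref{support} and \ref{location} give \eqref{rates}. By Lemma \ref{centre}, a subsequence of $x^\mu$ converges to some $x^*\in D$, and $H(x^*)=\min_DH$ by \eqref{rates}. With $r^\mu=|x^\mu-x^*|+Rs\to0$, the disc $B_{r^\mu}(x^*)$ contains $\supp(\omega^\mu)$, and hence carries mass one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} C. Bjorland, The vortex-wave equation with a single vortex as the limit of the Euler equation, Comm. Math. Phys. 305 (2011), 131--151.

\bibitem{B1} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, Math. Ann. 276 (1987), 225--253.

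\bibitem{B2} G. R. Burton, Variational problems on classes of rearrangements and multiple configurations for steady vortices, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 295--319.

\bibitem{CW} D. Cao and G. Wang, Steady vortex patch solutions to the vortex-wave system, arXiv:1803.07429 (2018).

\bibitem{CW2} D. Cao and G. Wang, Existence of steady multiple vortex patches to the vortex-wave system, Pacific J. Math. 308 (2020), 257--279; arXiv:1805.02323.

\bibitem{CWW} D. Cao, G. Wang and Y. Wang, Boundary regularity, finiteness and stability of energy-maximizing vortex patches, arXiv:2611.19694 (2026).

\bibitem{ET} A. Eydeland and B. Turkington, A computational method of solving free-boundary problems in vortex dynamics, J. Comput. Phys. 78 (1988), 194--214.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

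\bibitem{LM} C. Lacave and E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, SIAM J. Math. Anal. 41 (2009), 1138--1163.

\bibitem{MP} C. Marchioro and M. Pulvirenti, On the vortex-wave system, in: Mechanics, Analysis and Geometry: 200 Years after Lagrange, North-Holland, Amsterdam, 1991, 79--95.

\bibitem{T} B. Turkington, On steady vortex flow in two dimensions. I, Comm. Partial Differential Equations 8 (1983), 999--1030.

\end{thebibliography}

\end{document}
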